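\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Construction}[Theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the existence of two disjoint $3$-GDDs of type $g^tu^1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chang, Chee and Zhou determined when there are two disjoint $3$-GDDs of type $g^tu^1$. We give a short proof of their theorem that quotes only the classical matching theorems of K\"onig and Petersen. The main step shows that doubling the points of one design with cyclically oriented blocks always produces two disjoint $3$-GDDs.
\end{abstract}

\section{Introduction}

A {\em $3$-GDD} is a partition of the edges of a complete multipartite graph into triangles. The vertices, parts and triangles are its {\em points}, {\em groups} and {\em blocks}. It has {\em type} $g^tu^1$ if there are $t$ groups of size $g$ and one more group, called the {\em long group}, of size $u$. Two $3$-GDDs with the same groups are {\em disjoint} if they share no block, and we then call them a {\em pair} of that type.

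Colbourn, Hoffman and Rees \cite{chr} proved that, for nonnegative integers $g,t,u$, a $3$-GDD of type $g^tu^1$ exists exactly when the following hold:
\begin{enumerate}
\item[(1)] if $g>0$, then $t\ge3$, or $(t,u)=(2,g)$, or $(t,u)=(1,0)$, or $t=0$;
\item[(2)] $gt=0$ or $u\le g(t-1)$;
\item[(3)] $gt=0$ or $g(t-1)+u$ is even;
\item[(4)] $u=0$ or $gt$ is even;
\item[(5)] $3$ divides $\frac12g^2t(t-1)+gtu$.
\end{enumerate}
Pairs of type $g^t$ were found by Butler and Hoffman \cite{bh}, and pairs of type $1^t3^1$ by Lindner and Rosa \cite{lr}. Motivated by constant-weight codes, Chang, Chee and Zhou \cite{ccz} solved the general problem. Their proof, the only one we know, works through the residues of $g$ modulo $6$ and in part modulo $24$. It draws on Kirkman systems, orthogonal Latin squares, $4$-GDDs, pairwise balanced designs, resolvable $\{2,3\}$-GDDs, cyclic partial triple systems and earlier results on disjoint designs.

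The proof below assumes no existence theorem for designs, not even that of \cite{chr}. All even $g$ are treated together, and the odd case is then reduced to the even one. We quote two results.

\begin{Lemma}\label{classic}
{\rm(1) (K\"onig \cite{konig})} The edges of a regular bipartite multigraph can be partitioned into $1$-factors.
{\rm(2) (Petersen \cite{petersen})} Every bridgeless cubic multigraph has a $2$-factor.
\end{Lemma}

Call a graph {\em good} if it has two triangle decompositions with no triangle in common. An edge-disjoint union of good graphs is good, and we use this without further comment. In the graph $K_s\times K_t$, the vertices $(x,i)$ and $(y,j)$ are adjacent when $x\ne y$ and $i\ne j$. Here are three standard sources of good graphs.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[{\rm(1)}] Take $s\ge2$ edge-disjoint $1$-factors on a set $V$, and join $s$ new points to all of $V$. The resulting graph is good. In particular there is a pair of type $g^3$ for every $g\ge2$.
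\item[{\rm(2)}] If $a+b+c=0$ in a finite abelian group and $\pm a,\pm b,\pm c$ are six distinct elements, then the Cayley graph with these differences is good.
\item[{\rm(3)}] There is an idempotent Latin square of every order $t\ge3$, and $K_3\times K_t$ is good for even $t\ge4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Make triangles from the $i$th new point and the $i$th factor in one decomposition, and from the $i$th new point and the $(i+1)$st factor (modulo $s$) in the other.

(2) Take the translates of $\{0,a,a+b\}$ and those of $\{0,b,a+b\}$.

(3) For odd $q\ge3$, the square $L(i,j)=2i-j$ on $\Z_q$ is idempotent. Let $c=q/3$ if $3\mid q$, and $c=1$ otherwise. Prolong $L$ to order $t=q+1$ by setting
$$L(i,i+c)=L(\infty,\infty)=\infty,\qquad L(i,\infty)=i-c,\qquad L(\infty,j)=j-2c.$$
The new square is idempotent. It satisfies $L(i,j)\ne L(j,i)$ for $i\ne j$, because $2c\ne0$ and because $2i-j=2j-i$ forces $j-i=\pm c$. So the triangles $\{(1,i),(2,j),(3,L(i,j))\}$, $i\ne j$, and those obtained from the transpose of $L$ form the two decompositions.
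\end{proof}

A triple $(g,t,u)$ with $g\ge1$, $t\ge3$ and $u\ge0$ is {\em admissible} if
$$gt\ \mbox{is even},\qquad d=g(t-1)-u\ \mbox{is even and nonnegative},\qquad 3\mid gtd.$$
This amounts to (1)--(5) with $gt$ even, and it implies $u\equiv g\pmod 2$. The triple is {\em realizable} if there is a pair of type $g^tu^1$. Sections 4 and 5 show that every admissible triple is realizable, and the theorem of \cite{ccz} follows at once.

\begin{Theorem}[Main Theorem]\label{main}
For nonnegative integers $g,t,u$, two disjoint $3$-GDDs of type $g^tu^1$ exist if and only if conditions {\rm(1)--(5)} hold and $(g,t,u)\notin\{(1,3,0),(1,2,1)\}$.
\end{Theorem}

Both excluded triples describe the type $1^3$, which has only one possible block. The statement in the arXiv version of \cite{ccz} lists the first of them only.

\section{Recursive constructions}

This section contains four constructions. The first two deal with even $g$, and the last two with odd $g$.

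A {\em cyclic triple} $(x,y,z)$ on three distinct points consists of the arcs $(x,y)$, $(y,z)$, $(z,x)$; see Mendelsohn \cite{mendelsohn}. A {\em Mendelsohn GDD} is a set of cyclic triples that contains each arc between different groups exactly once and contains no other arc.

Consider any collection of triples in which every edge (unordered pair of points) that is covered at all is covered exactly twice. Its {\em dual graph} $Q$ has the triples as nodes, and each covered edge joins the two triples containing it. Thus $Q$ is a cubic multigraph. The triples through a point $x$, joined by the edges through $x$, form disjoint cycles of $Q$, which we call {\em wheels with centre $x$}. Every edge of $Q$ lies on a wheel, so $Q$ is bridgeless and has a $2$-factor.

We have not seen the next construction elsewhere. Its labels are voltages in the sense of \cite{gt}, and its first paragraph on parity is the familiar reason why an orientable surface has even Euler characteristic.

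\begin{Construction}[Doubling]\label{double}
If there is a Mendelsohn GDD of type $h^tv^1$, then there is a pair of type $(2h)^t(2v)^1$.
\end{Construction}

\begin{proof}
Replace each point $x$ by $(x,0)$ and $(x,1)$, with second coordinate in $\Z_2$. Different components of the dual graph cover different edges, so we treat one component $Q$ at a time. Two triples on the same three points form a component by themselves, and for it we use a pair of type $2^3$. So assume that distinct nodes of $Q$ have distinct point sets. Let $Q$ have $e$ edges.

{\em Parity.} We claim that if $e$ is odd, then $Q$ contains a wheel of even length. On the $2e$ arcs of its triples, let $\alpha$ be reversal and let $\beta$ send each arc to the next arc of its triple. Then $\alpha$ is a product of $e$ transpositions and $\beta$ is a product of $3$-cycles. So $\alpha\beta$ is an odd permutation and has a cycle of even length. If $(y,x,z)$ is a triple, then $\alpha\beta$ sends $(y,x)$ to $(z,x)$. Hence the cycles of $\alpha\beta$ go once round the wheels, and the claim follows. Let $W$ be such a wheel if $e$ is odd, and let $W=\emptyset$ if $e$ is even.

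{\em Labels.} Let each triple give a label in $\Z_2$ to each of its three edges, in such a way that the two labels of any edge are different. The sum of all labels is $e$. To {\em switch} an edge is to interchange its two labels. Switching the edges of a path in $Q$ changes the label sums at its two ends and nowhere else. So we can make the sum $0$ at every node except perhaps one, chosen in advance, where the sum must then be $e$. In particular we may assume that every triple outside $W$ has label sum $0$.

{\em The first design.} Replace a triple $\{x,y,z\}$ outside $W$, whose labels are $\ell_{xy},\ell_{xz},\ell_{yz}$, by the two blocks
$$\{(x,i),(y,i+\ell_{xy}),(z,i+\ell_{xz})\},\qquad i\in\Z_2.$$
Since $\ell_{xy}+\ell_{xz}=\ell_{yz}$, these cover, above each edge of the triple, the two edges whose second coordinates differ by its label. Next colour the triples of $W$ alternately $0$ and $1$. If $x$ is the centre of $W$, replace a triple $\{x,y,z\}$ of $W$ with colour $c$ by
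$$\{(x,c),(y,i),(z,i+\ell_{yz})\},\qquad i\in\Z_2.$$
An edge of the cycle $W$ lies in two triples of different colours. Any other edge of $Q$ has two different labels. In both cases the four edges above it are covered once each.

{\em The second design.} Switch all edges of a $2$-factor of $Q$, interchange the colours on $W$, and repeat the construction. Exactly two labels change in each triple, so the label sums are preserved. A block determines the triple below it. It also determines the labels of that triple if the triple is outside $W$, and the colour if it is in $W$. Hence no block belongs to both designs.
\end{proof}

A {\em $(t,\lambda,k)$-packing} is a multiset of cyclic triples on $t$ points in which each arc occurs at most $\lambda$ times and each point lies in exactly $k$ triples. Its {\em leave} is the digraph of missing arcs, counted with multiplicity; all its in-degrees and out-degrees equal $\lambda(t-1)-k$. The packing is {\em complete} if the leave is empty. When packings on the same points are superimposed, their values of $\lambda$ and of $k$ add.

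The following is an instance of Hilton's method of amalgamation \cite{hilton}. Ferencak and Hilton \cite{fh} apply that method to triple systems of even index. The plan of first superimposing designs and then detaching their points is used for cycle decompositions by Bahmanian and \v Sajna \cite{bs}.

\begin{Construction}[Detachment]\label{detach}
Let $h\ge1$ and $k,v\ge0$, with $k+v=h(t-1)$. If there is a $(t,h^2,hk)$-packing, then there are a Mendelsohn GDD of type $h^tv^1$ and an $(ht,1,k)$-packing.
\end{Construction}

\begin{proof}
Regard each point $x$ as a group, and give it weight $\omega(x)=h$. If $v>0$, add a group $\{\infty\}$ with $\omega(\infty)=v$, and a triple $(\infty,x,y)$ for each arc $(x,y)$ of the leave. The leave has degree $hv$, so:
\begin{itemize}
\item[$(*)$] an arc $(x,y)$ occurs $\omega(x)\omega(y)$ times if $x$ and $y$ are in different groups, and does not occur otherwise.
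\end{itemize}
Let $x$ have weight $m>1$. Form a bipartite multigraph with one edge $y'z''$ for each triple $(x,y,z)$. For $y$ outside the group of $x$, both $y'$ and $y''$ have degree $m\,\omega(y)$. Split each of them into $\omega(y)$ vertices of degree $m$, and partition the edges into $m$ $1$-factors. In the triples belonging to the $i$th factor, replace $x$ by a new point $x_i$ of weight $1$ in the same group. This preserves $(*)$. Once all weights are $1$, we have the Mendelsohn GDD.

A point outside the long group lies in $h(t-1)+v$ triples, of which $2v$ meet the long group. So the triples that miss the long group form an $(ht,1,k)$-packing.
\end{proof}

The remaining two constructions are standard. The first, apart from the case $g=1$ of part (1), appears in \cite[Section 2]{ccz}, as does the case $r=0$ of the second.

\begin{Construction}[Filling]\label{fill}
\begin{enumerate}
\item[{\rm(1)}] If $t$ is even and $g\ge2$ or $u\ge1$, then a pair of type $(2g)^{t/2}u^1$ gives a pair of type $g^t(u+g)^1$.
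\item[{\rm(2)}] Pairs of types $g^{t-s}(sg+u)^1$ and $g^su^1$ give a pair of type $g^tu^1$.
\end{enumerate}
\end{Construction}

\begin{proof}
(1) Add $g$ points to the long group. If $g\ge2$, place a pair of type $g^3$ on these points and the two halves of each group of size $2g$. If $g=1$, extend each group of size $2$ to a block by the new point $\infty$, in both designs. Then, in the second design only, interchange $\infty$ with another point of the long group. The former groups of size $2$ are now attached to different points in the two designs, so no block is common.

(2) Place the second pair on the long group of the first.
\end{proof}

\begin{Construction}[Product]\label{product}
Let $t\ge4$ be even and $r\ge0$. Suppose that there are a $3$-GDD of type $m^a(w+r)^1$ and pairs of types $w^tu^1$ and $m^t(u-r(t-1))^1$. Then there is a pair of type $(ma+w)^tu^1$.
\end{Construction}

\begin{proof}
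Let $M$ be the union of the $a$ groups of size $m$, and write the long group as $Y\cup R$ with $|Y|=w$ and $|R|=r$. The new groups are the sets $(M\cup Y)\times\{i\}$, $i\in\Z_t$, and a set $U=U_0\cup U_1$ with $|U|=u$ and $|U_1|=r(t-1)$. Place a pair of type $w^tu^1$ on $(Y\times\Z_t)\cup U$. For each of the $a$ groups $G$, place a pair of type $m^t(u-r(t-1))^1$ on $(G\times\Z_t)\cup U_0$. For each block $B$ missing $R$, take the good graph $K_3\times K_t$ on $B\times\Z_t$.

The blocks through a point of $R$ define a $1$-factor $F$ of $M$. For $1\le j\le t-1$, the edges $\{(x,i),(y,i+j)\}$, where $\{x,y\}\in F$ is written in a fixed order and $i\in\Z_t$, form a $1$-factor of $M\times\Z_t$. What remains to be covered is these $r(t-1)$ factors and the edges from $U_1$ to $M\times\Z_t$. Lemma \ref{basic}(1) completes the proof.
\end{proof}

\section{Direct constructions and auxiliary results}

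We first supply the packings for Construction \ref{detach}. The next lemma is the known existence result for Mendelsohn triple systems with a hole (compare \cite{mendelsohn,hl}). We include a proof, whose last case uses nested pairs in the manner of Skolem \cite{skolem}.

\begin{Lemma}\label{index1}
Let $0\le k\le t-1$, $3\mid tk$ and $(t,k)\ne(5,3),(6,5)$. Then there is a $(t,1,k)$-packing.
\end{Lemma}

\begin{proof}
We use induction on $t$, and may assume $k>0$.

Case 1: $3k\ge2t$. By induction there is a $(k,1,3k-2t)$-packing; an excluded value could arise here only from $(t,k)=(6,5)$. Its leave has degree $2(t-k)-1\ge t-k$. By K\"onig's theorem the leave contains $t-k$ arc-disjoint spanning subdigraphs with all in-degrees and out-degrees $1$. For each of them add a new point $z$ and the triples $(z,x,y)$, where $(x,y)$ runs over its arcs. Every point now lies in $k$ triples.

Case 2: $3k<2t$ and $t=3m$. Take $mk$ cyclic triples on three points, at most $m^2$ with each orientation, and apply Construction \ref{detach} to this $(3,m^2,mk)$-packing.

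Case 3: $3k<2t$ and $3\nmid t$. Then $k=3j$ with $9j<2t$. It suffices to find $j$ disjoint $3$-subsets $\{a,b,c\}$ of $\Z_t\setminus\{0\}$ with sum $0$, and to take all translates of the triples $(0,a,a+b)$. If $j=1$, then $t\ge7$ and we use $\{1,2,-3\}$. Otherwise let $i=\lceil j/2\rceil$, and for $1\le x\le i$ put
$$c_x=\begin{cases} i+\lceil i/2\rceil+\frac12,& x\mbox{ odd},\\ 2i+\lceil i/2\rceil+1,& x\mbox{ even}.\end{cases}$$
The $3i$ integers $x$, $c_x-x/2$, $c_x+x/2$ are distinct and lie between $1$ and $3i+1$. So the $2i$ zero-sum sets $\pm\{x,\ c_x-x/2,\ -(c_x+x/2)\}$ are disjoint if $t\ge6i+3$. This follows from $9j<2t$ unless $(t,j)=(14,3)$. There the only coincidence is $7=-7$, and we discard one of the two sets containing $7$.
\end{proof}

Modulo $5$, the translates of
\begin{equation}\label{six}
\{\infty,0,1\}\quad\mbox{and}\quad\{0,1,3\}
\end{equation}
cover every edge of $K_6$ twice. Taken with both orientations, they form a complete packing with $t=6$ and $\lambda=2$. For any $t\ge3$, an idempotent Latin square $L$ gives a complete packing with $\lambda=3$, whose triples are $(i,j,L(i,j))$ for $i\ne j$.

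\begin{Lemma}\label{indexh}
Let $h\ge2$, $t\ge3$, $0\le k\le h(t-1)$ and $3\mid thk$. Then there is a $(t,h^2,hk)$-packing.
\end{Lemma}

\begin{proof}
Suppose first that $t\not\equiv2\pmod3$. Write $hk=\mu(t-1)+\rho$ with $0\le\rho<t-1$, so that $3\mid t\rho$. Superimpose a complete packing with $\lambda=\mu$ and, if $\rho>0$, a $(t,1,\rho)$-packing. The complete packing is made from copies of those with $\lambda=1$ if $t\ne6$, and of those with $\lambda=2,3$ if $t=6$ and $\mu\ne1$. If $t=6$ and $\mu=1$, then $hk\le9$, and we use instead three $(6,1,k')$-packings with $k'\le3$.

Now let $t\equiv2\pmod3$. Write $hk=3\mu(t-1)+\rho$ with $0\le\rho\le3(t-2)$ and $3\mid\rho$. After taking $\mu$ complete packings with $\lambda=3$, we need a $(t,\lambda',\rho)$-packing, where $\lambda'=h^2-3\mu\ne2$ and $\rho\le\lambda'(t-1)$. If $\lambda'=0$ there is nothing to do. If $\lambda'=1$, Lemma \ref{index1} applies, since $(t,\rho)=(5,3)$ would give $hk=4h^2-1$. If $\lambda'\ge3$ and $t\ne5$, write $\rho$ as a sum of three multiples of $3$, each at most $t-2$, and apply Lemma \ref{index1} to each. If $\lambda'\ge3$ and $t=5$, take the translates of $(0,x,2x)$ in $\Z_5$ for $\rho/3$ different nonzero values of $x$.
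\end{proof}

The dual graph also provides the ingredient needed for $g=5$.

\begin{Lemma}\label{five}
The graph $K_5\times K_t$ is good for $t=6,12$.
\end{Lemma}

\begin{proof}
Cover every edge of $K_t$ twice by triples, using (\ref{six}) or a $(12,1,11)$-packing. In the dual graph, direct each cycle of a $2$-factor cyclically and direct the other edges arbitrarily. Let a triple give label $1$ to its outgoing edges and label $2$ to its incoming edges. Each triple can then be written $\{i,j,k\}$, where $ij$ and $jk$ have the same label $\delta$ and $ik$ has the other label, which is $\pm2\delta$ modulo $5$. The ten triangles
$$\{(y,i),(y+\varepsilon,j),(y+2\varepsilon,k)\},\qquad y\in\Z_5,\quad\varepsilon=\pm\delta,$$
cover, above each of its edges, exactly the differences $\pm\ell$, where $\ell$ is the label. Together these triangles decompose $K_5\times K_t$.

Reversing the cycles gives a second decomposition. The new labelling of a triple differs in two places from its old one. If the triple is repeated, the new labelling also differs in one place from the old labelling of the other copy. Since a triangle determines the labelling, the decompositions are disjoint.
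\end{proof}

Six small designs are written out in the appendix.

\begin{Lemma}\label{small}
There are pairs of types $1^7$, $1^9$, $1^{13}$, $2^6$, $3^41^1$ and $11^85^1$.
\end{Lemma}

\section{The case $g\equiv0\pmod 2$}

\begin{Lemma}\label{even}
Every admissible triple with $g$ even is realizable.
\end{Lemma}

\begin{proof}
Write $g=2h$, $u=2v$ and $k=h(t-1)-v$. Admissibility gives $0\le k\le h(t-1)$ and $3\mid thk$. If $h=1$ and $(t,k)=(5,3)$ or $(6,5)$, the type is $2^6$ and Lemma \ref{small} applies. Otherwise Lemma \ref{index1} or \ref{indexh} gives a $(t,h^2,hk)$-packing. Apply Construction \ref{detach} and then Construction \ref{double}.
\end{proof}

\section{The case $g\equiv1\pmod 2$}

Throughout this section $g$ and $u$ are odd and $t$ is even. We begin with the triples that come directly from the even case.

\begin{Lemma}\label{large}
An admissible triple with $t\ge6$, $u\ge g$ and $u>1$ is realizable.
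\end{Lemma}

\begin{proof}
The triple $(2g,t/2,u-g)$ has the same values of $gt$ and $d$, so it is admissible. Apply Lemma \ref{even} and Construction \ref{fill}(1).
\end{proof}

\begin{Lemma}\label{four}
Every admissible triple $(g,4,u)$ is realizable.
\end{Lemma}

\begin{proof}
We first obtain the types $3^45^1$ and $3^47^1$. Let the groups of size $3$ be $\{a_1,a_2,a_3\},\ldots,\{d_1,d_2,d_3\}$. Take the two copies of $K_{2,2,2}$ with parts
$$\{a_1,a_2\},\{b_1,b_2\},\{c_1,d_1\}\qquad\mbox{and}\qquad\{c_2,c_3\},\{d_2,d_3\},\{a_3,b_3\}.$$
The remaining edges between groups form the $1$-factor $\{c_1d_1,a_3b_3,a_1c_2,a_2c_3,b_1d_2,b_2d_3\}$ and a $4$-regular bipartite graph. They therefore take five long-group points, by K\"onig's theorem and Lemma \ref{basic}(1). On each copy of $K_{2,2,2}$ place a pair of type $2^3$, or else a pair of type $2^32^1$ (Lemma \ref{even}) using the same two further points.

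For general $g$, use the points $\Z_2^2\times\Z_g$ and the groups $\{\xi\}\times\Z_g$. Let $\alpha,\beta,\gamma$ be the nonzero elements of $\Z_2^2$. For $0\le x\le(g-1)/2$, let $\Gamma_x$ be the Cayley graph with differences $\pm(\alpha,x)$, $\pm(\beta,x)$, $\pm(\gamma,-2x)$. As $g$ is odd, these graphs partition the edges between groups. The graph $\Gamma_0$ consists of three $1$-factors. For $x\ne0$, the graph $\Gamma_x$ is good by Lemma \ref{basic}(2), and it also splits into six $1$-factors because its differences have even order.

If $u=3+6i$, apply Lemma \ref{basic}(1) to the $1$-factors of $\Gamma_0$ and of $i$ other graphs $\Gamma_x$, and keep the rest as good graphs. Otherwise $3\mid g$, and $u=u_0+6i$ with $u_0\in\{1,5,7\}$ and $0\le i\le(g-3)/2$. Now $\Gamma_0\cup\Gamma_{g/3}$ consists of $g/3$ copies of $K_{3,3,3,3}$. On each place a pair of type $3^4u_0^1$, from above or from Lemma \ref{small}, always with the same $u_0$ points. The $1$-factors of $i$ of the other graphs $\Gamma_x$ take the remaining $6i$ points.
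\end{proof}

\begin{Lemma}\label{three}
Every admissible triple with $t\in\{6,8,12\}$ is realizable.
\end{Lemma}

\begin{proof}
We use induction on $g$. Lemma \ref{small} covers $g=u=1$, so by Lemma \ref{large} we may assume $u<g$. Note that the condition $3\mid gtd$ is vacuous for $t=6,12$. For $t=8$ it says that $3\mid g$ or $u\equiv g\pmod 6$.

Case 1: $g\ge15$ and $(g,t)\ne(21,6)$. Let $r\ge0$ be the least even integer with $u\le(r+3)(t-1)$. Let $w\in\{r+3,r+5,r+7\}$ satisfy $w\equiv g\pmod6$. We claim that
\begin{equation}\label{room}
g-w\ge12\qquad\mbox{and}\qquad g-w\ge w+r+3.
\end{equation}
Recall that $6\mid g-w$. If $r=0$, then $w\le7$ and the claim is clear. If $r\ge2$, then $u>5(r+1)$, so $g\ge5r+9$ and $g-w\ge4r+2$. For $r\ge4$ this is at least $2r+10\ge w+r+3$. For $r=2$ it gives $g-w\ge12$, and (\ref{room}) can fail only if $w=9$ and $g=21$. But then $3(t-1)<u\le19$, which is the excluded case $t=6$.

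Put $a=(g-w)/3$. By (\ref{room}) the triple $(3,a,w+r)$ is admissible, so Lemma \ref{large} or \ref{four} gives a $3$-GDD of type $3^a(w+r)^1$. The triples $(w,t,u)$ and $(3,t,u-r(t-1))$ are admissible, and hence realizable by induction. Apply Construction \ref{product} with $m=3$.

Case 2: $g=5$. Then $t\ne8$ and $u\le3$. Take $K_5\times K_t$ from Lemma \ref{five}, and place a pair of type $1^tu^1$ on each set $\{y\}\times V(K_t)$ together with the long group.

Case 3: the remaining triples. If $(g,t)=(11,8)$, then $u=5$ and Lemma \ref{small} applies. If $g=13$ and $u>t-1$, then $t=6$. So every other triple occurs in the following table, which lists parameters for Construction \ref{product}.
\begin{center}
\begin{tabular}{c|l|cccc|c}
$g$ & condition & $m$ & $a$ & $w$ & $r$ & $3$-GDD\\ \hline
$3,7,13$ & $u\le t-1$ & 1 & $g-1$ & 1 & 0 & $1^g$\\
$9$ & none & 3 & 2 & 3 & 0 & $3^3$\\
$11$ & $t\ne8$, $u\le t-1$ & 1 & 6 & 5 & 0 & $1^65^1$\\
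$11$ & $t=6$, $u>5$ & 4 & 2 & 3 & 1 & $4^3$\\
$13$ & $t=6$, $u>5$ & 2 & 4 & 5 & 1 & $2^46^1$\\
$21$ & $t=6$ & 7 & 2 & 7 & 0 & $7^3$
\end{tabular}
\end{center}
The designs in the last column are Latin squares or come from Lemmas \ref{small}, \ref{even} and \ref{large}. In each row $(w,t,u)$ and $(m,t,u-r(t-1))$ are admissible, so they are realizable by induction or by Lemma \ref{even}.
\end{proof}

\begin{Lemma}\label{odd}
Every admissible triple with $g$ odd is realizable.
\end{Lemma}

\begin{proof}
By the three preceding lemmas we may assume that $u\le g$, and that $t=10$ or $t\ge14$. Put $s=4$ if $t=10$, and $s=6$ otherwise. Then $sg+u\le g(t-s-1)$, and both $(g,s,u)$ and $(g,t-s,sg+u)$ are admissible. The first is realizable by Lemma \ref{four} or \ref{three}, and the second by Lemma \ref{large}. Apply Construction \ref{fill}(2).
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of the Main Theorem]
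If $gt=0$, then (1)--(5) hold and two empty block sets are disjoint. So let $gt>0$.

For necessity, (3) and (4) say that all degrees are even, and (5) says that the number of edges is divisible by $3$. The $u$ blocks joining a point of another group to the long group use $u$ distinct points of the remaining groups, which gives (2). Hence $u=0$ if $t=1$. If $t=2$, every block meets all three groups, so $u=g$. This gives (1), and type $1^3$ has no pair.

For sufficiency, there are no blocks if $t=1$, and the type $g^3$ with $g\ge2$ is covered by Lemma \ref{basic}(1). This includes $t=2$. If $t\ge3$ and $gt$ is even, then $(g,t,u)$ is admissible and Lemma \ref{even} or \ref{odd} applies. If $gt$ is odd, then $u=0$, and we may assume $t\ge5$. The type is then $g^{t-1}g^1$, and $(g,t-1,g)$ is admissible by (5). So Lemma \ref{odd} applies again.
\end{proof}

Since the theorem of Colbourn, Hoffman and Rees was not used, the argument proves that theorem as well.

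\section*{Appendix}

We prove Lemma \ref{small}. The first two items are classical.

\medskip\noindent
(1) Types $1^7$ and $1^{13}$. Apply Lemma \ref{basic}(2) to $(1,2,4)$ in $\Z_7$, and to $(1,3,9)$ and $(2,5,6)$ in $\Z_{13}$.

\medskip\noindent
(2) Type $1^9$. Take the rows, the columns and the six broken diagonals of each of
$$\begin{matrix}1&2&3\\4&5&6\\7&8&9\end{matrix}\qquad\mbox{and}\qquad\begin{matrix}1&2&4\\3&7&8\\9&5&6\end{matrix}$$

\medskip\noindent
(3) Type $2^6=2^52^1$. Apply Lemma \ref{basic}(2) to $(1,2,-3)$ in $\Z_{10}$. The differences $\pm4$ and $5$ leave a cubic graph with the Hamilton cycle $(0,4,8,2,6,1,7,3,9,5)$, so it splits into three $1$-factors. Take one of them as the five groups, and apply Lemma \ref{basic}(1) to the other two.

\medskip\noindent
(4) Type $3^41^1$. The groups are $\{a_i,b_i,c_i\}$ for $i\in\Z_3$, $\{x_0,x_1,x_2\}$ and $\{\infty\}$. Develop the following blocks modulo $3$; the first block of each design is fixed.
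\begin{center}
\begin{tabular}{lllll}
First: & $\{a_0,a_1,a_2\}$ & $\{a_0,b_1,c_2\}$ & $\{\infty,b_0,c_2\}$ & $\{\infty,x_0,a_0\}$\\
& $\{x_0,a_1,b_0\}$ & $\{x_0,a_2,c_0\}$ & $\{x_0,b_1,b_2\}$ & $\{x_0,c_1,c_2\}$\\[4pt]
Second: & $\{b_0,b_1,b_2\}$ & $\{a_0,b_2,c_1\}$ & $\{\infty,a_1,c_0\}$ & $\{\infty,x_0,b_2\}$\\
& $\{x_0,b_1,c_2\}$ & $\{x_0,a_2,b_0\}$ & $\{x_0,c_0,c_1\}$ & $\{x_0,a_0,a_1\}$
\end{tabular}
\end{center}

\medskip\noindent
(5) Type $11^85^1$. In $\Z_{88}$, take the residue classes modulo $8$ as groups. Each of
\begin{center}
\begin{tabular}{llllll}
$(1,42,43)$ & $(2,31,33)$ & $(3,17,20)$ & $(4,34,38)$ & $(5,21,26)$ & $(6,29,35)$\\
$(7,12,19)$ & $(10,27,37)$ & $(13,15,28)$ & $(14,25,39)$ & $(18,23,41)$ & $(22,30,36)$
\end{tabular}
\end{center}
satisfies $a+b\equiv\pm c$, so Lemma \ref{basic}(2) applies to it. The unused differences $\pm9$, $\pm11$ and $44$ have even order and give five $1$-factors, to which we apply Lemma \ref{basic}(1).

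\end{document}
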